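\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\makeatletter
\def\@seccntformat#1{\csname the#1\endcsname.\ }
\makeatother

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\renewcommand{\qedsymbol}{$\blacktriangle$}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title{A two-term count for minimum $q$-ary Steiner and other clique bitrades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krotov, Mogilnykh, and Potapov proved that a clique bitrade in a distance-regular graph attains the weight-distribution bound exactly when it induces an isometric subgraph, and that this subgraph is then distance-regular. They deduced the size and the parameters of the minimum $q$-ary Steiner $\mathrm{T}_q(d-1,d,n)$ bitrades. We give a short self-contained proof of these results. Adding up the cliques that lie between two consecutive spheres yields a two-term recurrence, from which the bound, the isometry, and the intersection array all follow. In the $q$-ary case, the coefficients of the recurrence are numbers of hyperplanes, and no eigenvalues are needed.
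\end{abstract}

\section{Introduction}

In this note, we derive the main results of Krotov, Mogilnykh, and Potapov~\cite{KMP} on minimum bitrades from one double count.

The idea can be seen on triples. Let $T_0$ and $T_1$ be disjoint nonempty families of triples that cover the same pairs, each family covering a pair at most once. Give weight $1$ to the triples of $T_0$ and weight $-1$ to those of $T_1$, so that the triples over any pair have total weight zero. Fix $x\in T_0$, and let $w_i$ be the total weight of the triples with exactly $i$ points outside $x$. Summing over the pairs with $0$, $1$, and $2$ points outside $x$, we get
$$3w_0+w_1=0,\qquad 2w_1+2w_2=0,\qquad w_2+3w_3=0 .$$
So $(w_0,w_1,w_2,w_3)=(1,-3,3,-1)$, and there are at least $8$ triples. If there are exactly $8$, nothing cancels in any $w_i$. Two triples over the same pair then lie at different distances from $x$, and the coefficients above become the intersection numbers of the graph formed by the triples. We show that the general case works in the same way.

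The minimum size of a bitrade of subsets was found by Frankl and Pach~\cite{FP}, in the language of null designs. For subspaces, the extremal example, which comes from a hyperbolic quadric, goes back to James~\cite{James}. Cho~\cite{Cho98,Cho99} proved that it is minimum and unique, obtaining the bound from a theory of null designs in ranked posets that extends the M\"obius-function method of~\cite{FP}. The paper~\cite{KMP} treats all distance-regular graphs and relates minimum bitrades to isometric distance-regular subgraphs. Its argument uses the Hoffman bound, the complete regularity of Delsarte cliques, and an expansion of a clique in eigenfunctions; for the $q$-ary case it also quotes the order, the intersection array, and the isometric embedding of the dual polar graph. Krotov~\cite{Krotov} later extended the $q$-ary bound to larger blocks by means of the eigenspaces of the Grassmann graph, and checked the example directly with echelon matrices. See~\cite{SV} for a survey and~\cite{AW,TT} for recent related work.

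The proof below needs none of these tools. It shares with~\cite{FP,Cho99,KMP} the idea of taking signed sums around a fixed block, and it keeps from~\cite{KMP} the idea of counting the neighbors of a block through its cliques. The simplification comes from summing over cliques rather than over neighborhoods, which gives a first-order recurrence whose coefficients are already the intersection numbers sought. Apart from linear algebra, we take for granted only the distance formula in the Grassmann graph and, to speak of its weight-distribution bound, its distance-regularity.

In Section~\ref{s:general}, we fix the notation (Subsection~\ref{s:def}), prove a bitrade criterion (Subsection~\ref{s:crit}), and carry out the count (Theorem~\ref{t:count} in Subsection~\ref{s:count}). Theorem~\ref{t:drg} in Subsection~\ref{s:drg} applies it to distance-regular graphs and contains \cite[Theorems~3 and~4]{KMP}. Section~\ref{s:ex} lists classical examples. In Section~\ref{s:q}, we deduce the result on $q$-ary Steiner bitrades \cite[Theorem~5]{KMP} directly from Theorem~\ref{t:count}.

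\section{General theory}\label{s:general}

\subsection{Basic notions}\label{s:def}

Throughout, $\Gamma$ is a finite connected graph, regular of degree $k\ge1$, with distance $\dist$ and diameter $D$. The \emph{sphere} $\Gamma_i(x)$ consists of the vertices at distance $i$ from $x$. For a real function $g$ on the vertices and a vertex set $M$, we write $g(M)=\sum_{y\in M}g(y)$. A nonzero $g$ is an \emph{eigenfunction} with \emph{eigenvalue} $\theta$ if $g(\Gamma_1(y))=\theta g(y)$ for all $y$.

Following~\cite{KMP}, we fix a \emph{$(k,s,m)$ pair} $(\Gamma,S)$: here $S$ is a family of cliques of size $s+1$ that covers each edge exactly $m\ge1$ times. From now on, ``clique'' means a member of $S$. Put $r=k/s$; every vertex lies in $mr$ cliques.

For disjoint nonempty independent sets $T_0$ and $T_1$, let $T=T_0\cup T_1$, let $\Gamma^T$ be the subgraph induced on $T$, and let $f$ be equal to $1$ on $T_0$, to $-1$ on $T_1$, and to $0$ elsewhere. The pair $(T_0,T_1)$ is a \emph{bitrade}, of cardinality $|T|$, if every clique that meets $T$ has one vertex in $T_0$ and one in $T_1$. Equivalently, $f(C)=0$ for all $C\in S$. A subgraph is \emph{isometric} if its own distances agree with those of $\Gamma$.

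The graph $\Gamma$ is \emph{distance-regular}, with \emph{intersection array} $(b_0,\dots,b_{D-1};\allowbreak c_1,\dots,c_D)$, if for all $x$ every $y\in\Gamma_i(x)$ has $b_i$ neighbors in $\Gamma_{i+1}(x)$ and $c_i$ neighbors in $\Gamma_{i-1}(x)$. We set $b_D=c_0=0$ and $a_i=k-b_i-c_i$.

\subsection{Clique sums and a bitrade criterion}\label{s:crit}

\begin{lemma}\label{l:sum}
For a real function $g$ on the vertices, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $g(C)=0$ for every clique $C$;
\item[\rm(b)] $g(\Gamma_1(y))=-rg(y)$ for every vertex $y$;
\item[\rm(c)] $g(\Gamma_1(y))=-rg(y)$ whenever $g(y)\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
The cliques through $y$ cover $y$ exactly $mr$ times and each of its neighbors $m$ times, so $\sum_{C\ni y}g(C)=m\bigl(rg(y)+g(\Gamma_1(y))\bigr)$. Hence (a) implies (b), which implies (c). Under (c), we have
$\sum_{C}g(C)^2=\sum_y g(y)\sum_{C\ni y}g(C)=0$, which gives (a).
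\end{proof}

For $g=f$, the three conditions say that $(T_0,T_1)$ is a bitrade, that $f$ is an eigenfunction with eigenvalue $-r$, and that $\Gamma^T$ is regular of degree $r$. This is the criterion of \cite[Theorem~1]{KMP}.

\subsection{The two-term count}\label{s:count}

A clique meets at most two spheres around a vertex $x$, and if it meets two, they are consecutive. We call the pair $(\Gamma,S)$ \emph{graded} if no clique lies in a single sphere and there are numbers $\beta_i$, $\gamma_i$ such that, for all $x$ and all $y\in\Gamma_i(x)$,
\begin{quote}
exactly $m\beta_i$ cliques through $y$ meet $\Gamma_{i+1}(x)$, and\\
exactly $m\gamma_i$ cliques through $y$ meet $\Gamma_{i-1}(x)$.
\end{quote}
In this case $\beta_i+\gamma_i=r$. Since every edge lies in a clique, $\beta_i>0$ for $i<D$ and $\gamma_i>0$ for $i>0$. Put
$$n_0=1,\qquad n_i=\frac{\beta_0\beta_1\cdots\beta_{i-1}}{\gamma_1\gamma_2\cdots\gamma_i},\qquad N=n_0+n_1+\dots+n_D .$$

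\begin{theorem}\label{t:count}
Let $(T_0,T_1)$ be a bitrade in a graded pair. Then
\begin{equation}\label{e:spheres}
f(\Gamma_i(x))=(-1)^in_if(x)\qquad(0\le i\le D)
\end{equation}
for every vertex $x$. Moreover, $|T|\ge N$, and the following are equivalent:
\begin{itemize}
\item[\rm(A)] $|T|=N$;
\item[\rm(B)] for some $x\in T$, we have $f(y)=(-1)^{\dist(x,y)}f(x)$ for all $y\in T$;
\item[\rm(C)] $\Gamma^T$ is isometric.
\end{itemize}
If they hold, then $\Gamma^T$ is distance-regular with intersection array $(\beta_0,\dots,\beta_{D-1};\allowbreak\gamma_1,\dots,\gamma_D)$, and its spheres have sizes $n_0,\dots,n_D$.
\end{theorem}

\begin{proof}
Add the equations $f(C)=0$ over the cliques that meet both $\Gamma_i(x)$ and $\Gamma_{i+1}(x)$, and divide by $m$:
\begin{equation}\label{e:two}
\beta_i\,f(\Gamma_i(x))+\gamma_{i+1}\,f(\Gamma_{i+1}(x))=0 .
\end{equation}
This proves (\ref{e:spheres}). Consequently, for every $x\in T$,
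$$N=\sum_{y\in T}(-1)^{\dist(x,y)}f(x)f(y).$$
The sum has $|T|$ terms, each equal to $\pm1$. So $|T|\ge N$, and (A) is equivalent to (B). We also see that if (B) holds for one $x\in T$, then it holds for all of them.

(C)$\Rightarrow$(B): The function $f$ changes sign along every edge of $\Gamma^T$.

(B)$\Rightarrow$(C): Let $x,y\in T$ be at distance $i$. Each clique through $y$ contains exactly one more vertex $z$ of $T$. As $f(z)=-f(y)$, condition (B) puts $z$ on the other of the two spheres around $x$ that this clique meets. Each neighbor $z$ of $y$ in $T$ arises from $m$ cliques. Therefore $y$ has exactly $\beta_i$ neighbors in $T\cap\Gamma_{i+1}(x)$ and $\gamma_i$ neighbors in $T\cap\Gamma_{i-1}(x)$. Since $\gamma_i>0$ for $i>0$, we can descend from $y$ to $x$ inside $T$ in $i$ steps. Thus $\Gamma^T$ is isometric, and the numbers just found are its intersection numbers. Finally, $|T\cap\Gamma_i(x)|=n_i$ by (\ref{e:spheres}) and (B).
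\end{proof}

\subsection{Distance-regular graphs and the weight-distribution bound}\label{s:drg}

Let $\Gamma$ be distance-regular, and let $g$ be an eigenfunction with eigenvalue $\theta$, scaled so that $g(x)=1$ at some vertex $x$. Put $W^i=g(\Gamma_i(x))$. Summing $\theta g(y)=g(\Gamma_1(y))$ over $y\in\Gamma_i(x)$ gives
\begin{equation}\label{e:W}
W^0=1,\qquad \theta W^i=b_{i-1}W^{i-1}+a_iW^i+c_{i+1}W^{i+1}\quad(0\le i\le D),
\end{equation}
where terms with an index outside $0,\dots,D$ are omitted. So the $W^i$ depend only on $\theta$ and the intersection array. The number $\sum_i|W^i|$ is the \emph{weight-distribution (w.d.) bound} of~\cite{KMP}. An eigenfunction \emph{meets} the bound if it has exactly this many nonzero values; a bitrade meets it if $f$ does.

The next lemma is known in substance from the theory of Delsarte cliques; for $m=1$, our $\gamma_i$ are the numbers $\tau_i$ of~\cite{BHK} and \cite[Section~4]{KB}. It follows quickly from the standard sum-of-squares argument of Lemma~\ref{l:sum}.

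\begin{lemma}\label{l:graded}
If $\Gamma$ is distance-regular and $-r$ is an eigenvalue of $\Gamma$, then $(\Gamma,S)$ is graded. The numbers $\beta_i$, $\gamma_i$ depend only on $s$ and the intersection array.
\end{lemma}

\begin{proof}
The sphere sizes $k_i$ satisfy $k_0=1$ and $k_ib_i=k_{i+1}c_{i+1}$. Take $\theta=-r$ and $u_i=W^i/k_i$. Dividing (\ref{e:W}) by $k_i$, we get $-ru_i=c_iu_{i-1}+a_iu_i+b_iu_{i+1}$. Hence, for any vertex $x$, the function $y\mapsto u_{\dist(x,y)}$ satisfies condition (b) of Lemma~\ref{l:sum}, and so it sums to zero over every clique.

For each $i<D$, some clique meets both $\Gamma_i(x)$ and $\Gamma_{i+1}(x)$. If such a clique has $p$ vertices in $\Gamma_i(x)$, then
\begin{equation}\label{e:p}
pu_i+(s+1-p)u_{i+1}=0,\qquad 0<p<s+1 .
\end{equation}
As $u_0=1$, the $u_i$ are nonzero and alternate in sign. It follows that no clique lies in a single sphere, and that (\ref{e:p}) determines $p=p_i$. Now let $y\in\Gamma_i(x)$. Each of its $b_i$ neighbors in $\Gamma_{i+1}(x)$ lies in $m$ cliques through $y$, and each clique through $y$ that meets $\Gamma_{i+1}(x)$ contains $s+1-p_i$ of them. So $\beta_i=b_i/(s+1-p_i)$ for $i<D$, and in the same way $\gamma_i=c_i/p_{i-1}$ for $i>0$.
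\end{proof}

\begin{theorem}[{\cite[Theorems~3 and~4]{KMP}}]\label{t:drg}
Let $(\Gamma,S)$ be a $(k,s,m)$ pair with $\Gamma$ distance-regular, and let $T_0$, $T_1$ be disjoint nonempty independent sets. The following are equivalent:
\begin{itemize}
\item[\rm(a$'$)] $(T_0,T_1)$ is a bitrade that meets the w.d.\ bound;
\item[\rm(b$'$)] $f$ is an eigenfunction with eigenvalue $-k/s$ that meets the w.d.\ bound;
\item[\rm(c$'$)] $\Gamma^T$ is isometric and regular of degree $k/s$.
\end{itemize}
If they hold, then $\Gamma^T$ is distance-regular, its intersection array depends only on $s$ and that of $\Gamma$, and its spheres have sizes $|W^0|,\dots,|W^D|$, where $\theta=-k/s$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:sum}, each of the three conditions implies that $(T_0,T_1)$ is a bitrade, that $f$ is an eigenfunction with eigenvalue $-r$, and that $\Gamma^T$ is $r$-regular. So assume all this. The pair is graded by Lemma~\ref{l:graded}, and (\ref{e:spheres}) with $x\in T_0$ gives $W^i=(-1)^in_i$. Thus the w.d.\ bound is $N$. Now (a$'$) and (b$'$) both reduce to (A), (c$'$) reduces to (C), and Theorem~\ref{t:count} applies.
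\end{proof}

The hypothesis of Lemma~\ref{l:graded} holds in particular for a \emph{Delsarte pair}, in which $-k/s$ is by definition the least eigenvalue. So we also recover \cite[Corollary~2]{KMP}.

\begin{corollary}
A Delsarte pair has a bitrade meeting the w.d.\ bound if and only if $\Gamma$ has an isometric distance-regular subgraph with intersection array $(\beta_0,\dots,\beta_{D-1};\allowbreak\gamma_1,\dots,\gamma_D)$.
\end{corollary}

\begin{proof}
A bitrade meeting the bound yields such a subgraph, as we have just seen. Conversely, such a subgraph is induced, being isometric, and is bipartite of degree $r$, because $\beta_i+\gamma_i=r=\beta_0$. Its two parts satisfy (c$'$).
\end{proof}

\section{Classical examples}\label{s:ex}

In concrete graphs, the grading can often be read off without Lemma~\ref{l:graded}. In the three examples below, $\gamma_i=i$ and $\beta_i=D-i$. So a bitrade has at least $2^D$ elements, and one of this size induces a graph with the intersection array of the $D$-cube. The history of these bounds is given in \cite[Section~3]{KMP}. In each example, $x$ and $y$ are vertices at distance $i$.

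\begin{example}[latin bitrades]
In the Hamming graph $H(D,q)$, a clique is obtained by letting one coordinate vary. A clique through $y$ meets $\Gamma_{i-1}(x)$ if $x$ and $y$ differ in that coordinate, and meets $\Gamma_{i+1}(x)$ otherwise.
\end{example}

\begin{example}[Steiner bitrades]
In the Johnson graph $J(n,D)$, $n\ge2D$, a clique through $y$ consists of the $D$-sets containing $y\setminus\{a\}$, where $a\in y$. It meets $\Gamma_{i-1}(x)$ if $a\notin x$, and meets $\Gamma_{i+1}(x)$ otherwise.
\end{example}

\begin{example}[extended $1$-perfect bitrades]
In the halved $2D$-cube, $D\ge2$, the cliques are the neighborhoods of odd-weight words in the $2D$-cube, and $m=2$. The $2D$ cliques through $y$ correspond to the coordinates. The $2i$ coordinates in which $x$ and $y$ differ give cliques meeting $\Gamma_{i-1}(x)$, and the others give cliques meeting $\Gamma_{i+1}(x)$.
\end{example}

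\section{The smallest $q$-ary Steiner bitrades}\label{s:q}

Let $q$ be a prime power, and let $n\ge2d\ge2$. Write $[j]=(q^j-1)/(q-1)$ and $\gauss di=\prod_{j=0}^{i-1}[d-j]/[j+1]$. The \emph{Grassmann graph} $\Gamma=J_q(n,d)$ has the $d$-subspaces of $\mathbb F_q^n$ as vertices, with $X$ adjacent to $Y$ when $\dim(X\cap Y)=d-1$. It is distance-regular of diameter $d$, and $\dist(X,Y)=d-\dim(X\cap Y)$ \cite[Section~9.3]{BCN}. For a $(d-1)$-subspace $H$, let $C_H$ be the clique of all vertices containing $H$. These cliques have the same size and cover each edge once, so they form a $(k,s,1)$ pair. Its bitrades are the \emph{Steiner $\mathrm T_q(d-1,d,n)$ bitrades}.

On a fixed $2d$-subspace of $\mathbb F_q^n$, consider the quadratic form $Q(v)=v_1v_{d+1}+\dots+v_dv_{2d}$. A \emph{generator} is a $d$-subspace of this space on which $Q$ vanishes. The generators induce in $\Gamma$ the \emph{dual polar graph} $D_d(q)$.

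\begin{theorem}[{\cite[Theorem~5]{KMP}}]\label{t:q}
The least possible cardinality of a Steiner $\mathrm T_q(d-1,d,n)$ bitrade is
\begin{equation}\label{e:q}
\sum_{i=0}^d q^{\binom i2}\gauss di=\prod_{j=0}^{d-1}(1+q^j),
\end{equation}
and this number is the w.d.\ bound. Every bitrade of this cardinality induces an isometric bipartite distance-regular subgraph with the intersection array of $D_d(q)$, namely, $\beta_i=q^i[d-i]$ and $\gamma_i=[i]$.
\end{theorem}

\begin{proof}
\emph{The grading.} Fix a vertex $X$. A member of $C_H$ meets $X$ in dimension $\dim(H\cap X)$ or $\dim(H\cap X)+1$. Both values occur: extend $H$ by a vector outside $H+X$, which exists as $n\ge2d$, or by a vector of $X\setminus H$. So if $Y\in\Gamma_i(X)$ and $H$ is one of the $[d]$ hyperplanes of $Y$, then $C_H$ meets $\Gamma_{i-1}(X)$ when $H\supseteq X\cap Y$, and meets $\Gamma_{i+1}(X)$ otherwise. Exactly $[i]$ hyperplanes of $Y$ contain $X\cap Y$. Hence the pair is graded, with
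$$\gamma_i=[i],\qquad \beta_i=[d]-[i]=q^i[d-i],\qquad n_i=q^{\binom i2}\gauss di .$$
Thus $N$ is the left side of (\ref{e:q}). The identity (\ref{e:q}) is the $q$-binomial theorem. Indeed, $P(t)=\prod_{j=0}^{d-1}(1+q^jt)$ satisfies $(1+t)P(qt)=(1+q^dt)P(t)$, so its coefficients obey the same recurrence $[i+1]n_{i+1}=([d]-[i])n_i$, and $P(1)=N$.

\emph{The example.} Let $X$ be a generator, say $v_1=\dots=v_d=0$. Let $T_0$ and $T_1$ consist of the generators at even and at odd distance from $X$, respectively. We recall the classical argument showing that a hyperplane $H$ of a generator lies in exactly two generators, one from each class.

Let $B(v,w)=Q(v+w)-Q(v)-Q(w)$. This bilinear form is nondegenerate on the $2d$-space, and it vanishes on every generator. So $X^\perp=X$, and every generator through $H$ lies in the $(d+1)$-space $H^\perp$. The space $X\cap H^\perp=(X+H)^\perp$ has dimension $\dim(X\cap H)+1$; write it as $(X\cap H)\oplus\langle e\rangle$. As $e\notin H=H^{\perp\perp}$, there is $e'\in H^\perp$ with $B(e,e')=1$. Replacing $e'$ by $e'-Q(e')e$, we may assume that $Q(e')=0$. Then
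$$H^\perp=H\oplus\langle e\rangle\oplus\langle e'\rangle,\qquad Q(h+\lambda e+\mu e')=\lambda\mu\quad(h\in H).$$
The generators through $H$ are therefore $H\oplus\langle e\rangle$ and $H\oplus\langle e'\rangle$. They meet $X$ in $(X\cap H)\oplus\langle e\rangle$ and in $X\cap H$, so their distances from $X$ differ by one.

Thus $(T_0,T_1)$ is a bitrade, and it satisfies (B) by its definition. By Theorem~\ref{t:count}, the minimum cardinality is $N$, and all bitrades of this cardinality, including the one that induces $D_d(q)$, have the stated properties. By (\ref{e:spheres}), the sphere sums $W^i$ equal $(-1)^in_i$, so $N$ is the w.d.\ bound.
\end{proof}

\begin{remark}
Equation (\ref{e:two}) holds for every nonzero real function $g$ with zero clique sums. If $x$ maximizes $|g|$, then $g$ has at least $n_i$ nonzero values on $\Gamma_i(x)$. So the count also gives Cho's bound (\ref{e:q}) for the support of a real null design on $d$-subspaces of strength $d-1$. His uniqueness theorem~\cite{Cho98} goes beyond the results of~\cite{KMP} and is not reproved here.
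\end{remark}

\begin{problem}
Can the equality case of the count be adapted to bitrades of $d$-subspaces that balance the $t$-subspaces for some $t<d-1$? Their minimum cardinality is determined in~\cite{Krotov}, where the uniqueness of the minimum ones is left open for $t>1$.
\end{problem}

\end{document}
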